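\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\slTwo}{\mathfrak{sl}_2}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\qbinom}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}_{q}}

\title[A short proof of classical freeness]{A short proof of classical
freeness for $\mathfrak{sl}_2$ at boundary admissible levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Arakawa and Dai that
$L_k(\slTwo)$ is classically free at every boundary admissible level.
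The arc algebra is bounded by one recursion, obtained by multiplying by
coefficients of powers of the Casimir element. The recursion also
produces a basis.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

A vertex algebra $V$ has two standard commutative approximations. One is
Zhu's Poisson algebra $R_V=V/C_2(V)$, where $C_2(V)$ is spanned by the
vectors $a_{(-2)}b$. The other is the associated graded algebra
$\gr^FV$ of Li's filtration \cite{Li}. The second is generated by the
first under differentiation, so the arc algebra of $R_V$ maps onto it:
\begin{equation}\label{eq:canonical}
 \pi_V:J_\infty R_V\twoheadrightarrow\gr^FV.
\end{equation}
This is a homomorphism of Poisson vertex algebras \cite{Li,AraC2}. When it
is injective, $V$ is said to be \emph{classically free}.

The property arose in the work of van Ekeren and Heluani on chiral
homology \cite{EH}. It holds for the integrable vacuum modules of
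$\widehat{\mathfrak{sl}}_2$, and among the Virasoro minimal models it
holds exactly for the series $(2,2r+1)$. In the latter case it is tied to
the Rogers--Ramanujan--Gordon identities through the arc algebras of fat
points \cite{BMS}.

We consider the simple affine vertex algebras
\[
 V_m=L_{-2+2/(2m+1)}(\slTwo),\qquad m\geq1,
\]
whose levels are the nonintegral boundary admissible ones. In the
correspondence of \cite{BLLPRvR} they are expected to describe the
Argyres--Douglas theories of type $(A_1,D_{2m+1})$ \cite{CS}. Their
classical freeness was conjectured by Andrews, van Ekeren, and Heluani
\cite{AEH} and proved by Arakawa and Dai \cite{AD}. The analogous
statement for $\mathfrak{sl}_3$ is false \cite{AD2}. The purpose of this
note is to give a simpler proof of their theorem.

\begin{theorem}[Arakawa--Dai]\label{thm:main}
Let $m\geq1$. Then $V_m$ is classically free, that is,
$\pi_{V_m}:J_\infty R_{V_m}\to\gr^FV_m$ is an isomorphism of conformally
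graded Poisson vertex algebras.
\end{theorem}

We start from the same two facts about $V_m$ as \cite{AD}: the relations
$eQ^m=hQ^m=fQ^m=0$ in $R_{V_m}$, where $Q=h^2+4ef$, and the
Kac--Wakimoto character formula. The problem is then to show that the arc
algebra of these relations is no larger than $V_m$. Arakawa and Dai
degenerate $Q$ to $ef$, realize the graded dual by symmetric polynomials,
filter it by paired variables and then by the Gordon filtration, compute
orders of vanishing along diagonals, and sum over three families of
residual variables.

None of these steps is used here. We keep $Q$ and work in the arc algebra
itself. If a product of two power series is zero, then so is the product
of their lowest coefficients. Hence the lowest surviving coefficient of
$Q(t)^m$ annihilates the lowest surviving coefficients of the currents.
This gives a three-term inequality of Hilbert series, which removes
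$Q(t)^m$ from the algebra. The same inequality then removes
$Q(t)^{m-1},\dots,Q(t)$ in turn. What remains is the arc algebra of the
nilpotent cone, whose equations have pairwise coprime leading monomials.

The argument has the following byproduct. Let
$e_i,h_i,f_i\in\gr^FV_m$ be the symbols of the modes
$e_{(-i-1)},h_{(-i-1)},f_{(-i-1)}$ applied to the vacuum. Let $Q^{(a)}_j$
be the coefficient of $t^j$ in $Q(t)^a$, where $Q(t)$ is $Q$ evaluated at
$\sum e_it^i$, $\sum h_it^i$, $\sum f_it^i$.

\begin{theorem}\label{thm:basis}
A basis of $\gr^FV_m$ is given by the products
\[
 \mu\prod_{a=1}^m\ \prod_{i=1}^{n_a-n_{a+1}}Q^{(a)}_{j(a,i)},
 \qquad n_1\geq\dots\geq n_m\geq n_{m+1}=0,
\]
where $j(a,1)\geq2an_{a+1}$ and $j(a,i+1)\geq j(a,i)+2a$, and $\mu$ is a
monomial in the $e_i,h_i,f_i$ with $i\geq n_m$ that is divisible by no
$h_i^2$ and no $e_if_{i+1}$.
\end{theorem}

Several ingredients come from earlier work. The comparison of Hilbert
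series is the strategy of \cite{AD}, and our bound specializes at $z=1$ to
the multiple sum found there. That sum is evaluated, there and here, by a
Bailey chain \cite{And}; we follow the form used by Bressoud \cite{Bre}.
Our exact sequence is modelled on those of Capparelli, Lepowsky, and Milas
\cite{CLM}; see \cite{BGK} for related recursions for jets of the double
point. The coefficients of $Q(t)^a$ play the role of the quasi-particles
of Feigin--Stoyanovsky and Georgiev \cite{FS,Geo}. The Casimir element is
also treated as a separate generator in Song's description of the
Macdonald index \cite{Song}, and Li and Milas \cite{LM} have related arcs
on a power of a quadric to the Andrews--Gordon identities. What is new
here is the use of Proposition~\ref{prop:recursion} to bound the whole
arc algebra.

Section~\ref{sec:arc} fixes notation and treats the nilpotent cone.
Section~\ref{sec:recursion} proves the recursion, and
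Section~\ref{sec:bound} iterates it and sums the result. Both theorems
are deduced in Section~\ref{sec:vacuum}.

\section{The arc algebra and the nilpotent cone}
\label{sec:arc}

Fix $m\geq1$, and write $p=2m+1$ and $V=V_m$. Let
$P=\C[e_i,h_i,f_i\mid i\geq0]$. In $P[[t]]$ put
\[
 e(t)=\sum_{i\geq0}e_it^i,\quad h(t)=\sum_{i\geq0}h_it^i,\quad
 f(t)=\sum_{i\geq0}f_it^i,\quad Q(t)=h(t)^2+4e(t)f(t).
\]
We usually omit the argument $t$, write $\partial=d/dt$, and denote by
$U_i$ the coefficient of $t^i$ in a series $U$. The letter $X$ stands for
the triple $(e(t),h(t),f(t))$, and statements about $X$ are read
componentwise. For $0\leq l\leq\infty$, let $[U]_l$ be the ideal generated
by the $U_i$ with $i<l$, and put $[U]=[U]_\infty$. Thus passing to the
quotient by $[U]_l$ makes $U$ divisible by $t^l$.

Give $e_i,h_i,f_i$ the weight $i+1$ and the charges $1,0,-1$,
respectively. The coefficient of $t^j$ in $Q^a$ then has weight $j+2a$ and
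charge $0$. On $V$, weight and charge are the eigenvalues of $L_0$ and
$h_{(0)}/2$. For a bigraded space $A$ with finite-dimensional weight
spaces, let $H_A\in\Z[z^{\pm1}][[q]]$ be its Hilbert series, in which $q$
records weight and $z$ records charge. Inequalities between series are
meant for each coefficient, and limits are $q$-adic. We write
$(x)_n=\prod_{i=0}^{n-1}(1-xq^i)$ for $0\leq n\leq\infty$.

The algebra $R_V$ is generated by the classes of $e,h,f$. By the singular
vector computation of Feigin and Malikov \cite{FM}, recalled in
\cite{AraAV}, these classes satisfy
\[
 e(h^2+4ef)^m=h(h^2+4ef)^m=f(h^2+4ef)^m=0.
\]
Passing to arcs gives bigraded surjections
\begin{equation}\label{eq:surjections}
 B:=P/[Q^mX]\twoheadrightarrow J_\infty R_V\twoheadrightarrow\gr^FV.
\end{equation}

We will bound $B$ in terms of the algebras
\[
 C_n=P/([Q]+[X]_n),\qquad n\geq0,
\]
which describe arcs on the nilpotent cone that are divisible by $t^n$.
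The series in the next lemma is the usual one for a complete
intersection; compare the case of rational double points in \cite{BMS}.

\begin{lemma}\label{lem:cone}
The algebra $C_n$ is spanned by the monomials in $e_i,h_i,f_i$
$(i\geq n)$ that are divisible by no $h_i^2$ and no $e_if_{i+1}$.
Consequently,
\[
 H_{C_n}\leq\mathcal C_n:=
 \frac{(q^{2n+2})_\infty}
 {(zq^{n+1})_\infty(q^{n+1})_\infty(z^{-1}q^{n+1})_\infty}.
\]
\end{lemma}
\begin{proof}
Assign to $e_i,h_i,f_i$ the positions $2i+1,\,2i,\,2i-1$. Each monomial
of $Q_j$ is a product of two variables whose positions add up to $2j$.
The two positions are equal for exactly one monomial $\nu_j$, namely
$\nu_{2i}=h_i^2$ and $\nu_{2i+1}=e_if_{i+1}$. So the relation $Q_j=0$
rewrites any multiple of $\nu_j$ in terms of monomials with a strictly
larger sum of squared positions. There are finitely many monomials of
each weight, so the rewriting terminates. This proves the first claim.

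The $\nu_j$ with $j\geq2n$ are pairwise coprime, of weight $j+2$ and
charge $0$. Excluding their multiples therefore multiplies the Hilbert
series of $\C[e_i,h_i,f_i\mid i\geq n]$ by
$\prod_{j\geq2n}(1-q^{j+2})$, which gives $\mathcal C_n$.
\end{proof}

\section{The Casimir recursion}
\label{sec:recursion}

\begin{lemma}\label{lem:lowest}
Let $A$ be a commutative $\C$-algebra, $Y\in t^jA[[t]]$, and
$U\in t^lA[[t]]$. If $Y\,\partial^kU=0$ for $0\leq k<c$, then
$Y_jU_{l+k}=0$ for $0\leq k<c$.
\end{lemma}
\begin{proof}
For $k<c$, the Leibniz rule in $A((t))$ gives
$Y\,\partial^k(t^{-l}U)=0$. The coefficient of $t^j$ in this product is
$k!\,Y_jU_{l+k}$.
\end{proof}

\begin{proposition}\label{prop:recursion}
Let $(U,c)$ be either $(X,1)$ or $(Q,2)$, and let $a\geq1$, $N\geq0$.
Let $A$ be a bigraded quotient of $P$ over which $U$ is divisible by
$t^{cN}$ and
\begin{equation}\label{eq:hypothesis}
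 Q^a\,\partial^kU=0\qquad(0\leq k<c).
\end{equation}
Then
\[
 H_A\leq\sum_{n\geq N}\frac{q^{an(n+1)-aN(N+1)}}{(q)_{n-N}}\,
 H_{A/([Q^a]+[U]_{cn})}.
\]
\end{proposition}
\begin{proof}
Put $Y=Q^a$ and $d=2a$. In both cases $Y$ is a homogeneous polynomial of
degree $d/c$ in the components of $U$. In particular, $Y$ is divisible by
$t^{dN}$. Moreover, each term of $\partial^kY$ is a product of $d/c$
derivatives of components of $U$, with orders adding up to $k$. If $k<d$,
one of these orders is less than $c$. Hence \eqref{eq:hypothesis} implies
\begin{equation}\label{eq:self}
 Y\,\partial^kY=0\qquad(0\leq k<d).
\end{equation}

For $n\geq N$ and $0\leq j\leq\infty$, set
\[
 A(n,j)=A/([U]_{cn}+[Y]_j),\qquad g(n,j)=H_{A(n,j)}.
\]
For finite $j$, apply Lemma~\ref{lem:lowest} over $A(n,j)$ to
\eqref{eq:hypothesis} and to \eqref{eq:self}. It shows that in this
algebra $Y_j$ annihilates $U_{cn},\dots,U_{cn+c-1}$ and
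$Y_j,\dots,Y_{j+d-1}$. We therefore have an exact sequence
\begin{equation}\label{eq:exact}
 A(n+1,j+d)\xrightarrow{\ \cdot\,Y_j\ }A(n,j)
 \longrightarrow A(n,j+1)\longrightarrow0.
\end{equation}
Since $Y_j$ has weight $j+d$ and charge $0$, it follows that
\[
 g(n,j)\leq g(n,j+1)+q^{j+d}g(n+1,j+d).
\]
Apply this for $j,j+1,j+2,\dots$. As $g(n,i)\to g(n,\infty)$ for
$i\to\infty$, we get
\begin{equation}\label{eq:telescoped}
 g(n,j)\leq g(n,\infty)+\sum_{w\geq j+d}q^w\,g(n+1,w).
\end{equation}

Now start from $A=A(N,dN)$ and substitute \eqref{eq:telescoped} into
itself repeatedly. After $r$ steps the remainder is divisible by
$q^{rd}$, so in the limit
\[
 H_A\leq\sum_{r\geq0}g(N+r,\infty)
 \sum_{w_1,\dots,w_r}q^{w_1+\dots+w_r},
\]
where $w_1\geq dN+d$ and $w_{i+1}\geq w_i+d$. These conditions say that
$w_i=d(N+i)+\lambda_i$ with $0\leq\lambda_1\leq\dots\leq\lambda_r$. The
inner sum is therefore $q^{a(2rN+r^2+r)}/(q)_r$. Putting $n=N+r$ gives
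the assertion.
\end{proof}

\section{The Hilbert-series bound}
\label{sec:bound}

\subsection{Iterating the recursion}

\begin{proposition}\label{prop:bound}
We have
\begin{equation}\label{eq:S}
 H_B\leq\mathcal S_m:=\sum_{n_1\geq\dots\geq n_m\geq0}
 \frac{q^{\sum_{a=1}^mn_a(n_a+1)}}
 {(q)_{n_1-n_2}\cdots(q)_{n_{m-1}-n_m}}\cdot
 \frac{\mathcal C_{n_m}}{(q)_{n_m}}.
\end{equation}
\end{proposition}
\begin{proof}
Let $D_a(n,N)=P/([Q^a]+[X]_n+[Q]_{2N})$. Over $B$ we have $Q^mX=0$, so
Proposition~\ref{prop:recursion} applies with $U=X$, $a=m$, and $N=0$.
Since $[Q]_{2n}\subseteq[X]_n$, it gives
\[
 H_B\leq\sum_{n\geq0}\frac{q^{mn(n+1)}}{(q)_n}\,H_{D_m(n,n)}.
\]
For $a\geq1$, over $D_{a+1}(n,N)$ we have $Q^aQ=0$ and
$Q^a\partial Q=\partial(Q^{a+1})/(a+1)=0$. So the proposition applies
with $U=Q$, and gives
\[
 H_{D_{a+1}(n,N)}\leq\sum_{N'\geq N}
 \frac{q^{aN'(N'+1)-aN(N+1)}}{(q)_{N'-N}}\,H_{D_a(n,N')}.
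\]
Put $n_m=n$, and use the second inequality for $a=m-1,\dots,1$ with
$(N,N')=(n_{a+1},n_a)$. In the total exponent of $q$, the term
$n_a(n_a+1)$ has coefficient $a-(a-1)=1$. Finally,
$D_1(n_m,n_1)=C_{n_m}$, and Lemma~\ref{lem:cone} applies.
\end{proof}

\subsection{Summing the bound}

The remaining computation is classical. Set
$\Delta=(z)_\infty(q/z)_\infty(q)_\infty$. For $r\in\Z$ and $n\geq0$, put
\[
 \phi_r(n)=\frac1{(q)_{n+r}(q)_{n+1-r}},
\]
with the convention that $1/(q)_j=0$ for $j<0$. We write
$\qbinom Mj=(q)_M/((q)_j(q)_{M-j})$.

\begin{lemma}\label{lem:identities}
For $n,N\geq0$ and $r\in\Z$,
\begin{align}
 \Delta\,\frac{\mathcal C_n}{(q)_n}
 &=(q)_\infty\sum_{s\in\Z}(-z)^sq^{s(s-1)/2}\phi_s(n),
 \label{eq:expansion}\\
 \sum_{i=0}^N\frac{q^{i(i+1)}}{(q)_{N-i}}\,\phi_r(i)
 &=q^{r(r-1)}\phi_r(N).
 \label{eq:eigen}
\end{align}
\end{lemma}
\begin{proof}
The left side of \eqref{eq:expansion} equals
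$(q)_\infty(z)_{n+1}(q/z)_n/(q)_{2n+1}$. In the $q$-binomial theorem
$(x)_M=\sum_j(-x)^jq^{j(j-1)/2}\qbinom Mj$, take $M=2n+1$, $x=zq^{-n}$,
and $j=n+s$. Cancelling $(-z)^nq^{-n(n+1)/2}$ from both sides leaves
\[
 (z)_{n+1}(q/z)_n=(q)_{2n+1}\sum_{s\in\Z}(-z)^sq^{s(s-1)/2}\phi_s(n),
\]
which proves \eqref{eq:expansion}.

Both sides of \eqref{eq:eigen} are invariant under $r\mapsto1-r$, so we
may assume $r\leq0$. Both vanish if $N+r<0$. Otherwise put $M=N+r$,
$b=1-2r$, and $j=i+r$. Then $i(i+1)=r(r-1)+j(j+b)$, and
\eqref{eq:eigen} becomes
\[
 \sum_{j=0}^Mq^{j(j+b)}\,\frac1{(q)_{j+b}}\qbinom Mj=\frac1{(q)_{M+b}}.
\]
This is the Durfee rectangle identity. The right side counts partitions
$\lambda$ with at most $M+b$ parts. Let $j$ be maximal with
$\lambda_{j+b}\geq j$. Then $\lambda$ consists of a rectangle with $j+b$
rows of length $j$, an arbitrary partition with at most $j+b$ parts to its
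right, and an arbitrary partition with at most $M-j$ parts, each at most
$j$, below it. These are counted by the three factors on the left.
\end{proof}

\begin{proposition}\label{prop:sum}
We have $\Delta\,\mathcal S_m=\sum_{r\in\Z}(-z)^rq^{pr(r-1)/2}$.
\end{proposition}
\begin{proof}
Insert \eqref{eq:expansion} into \eqref{eq:S}, and consider the terms
containing a fixed $\phi_r$. By \eqref{eq:eigen}, each of the summations
over $n_m,n_{m-1},\dots,n_2$ reproduces $\phi_r$ at the next index,
multiplied by $q^{r(r-1)}$. The last summation is the limit $N\to\infty$
of \eqref{eq:eigen}:
\[
 \sum_{n_1\geq0}q^{n_1(n_1+1)}\phi_r(n_1)=\frac{q^{r(r-1)}}{(q)_\infty}.
\]
Thus $(-z)^r$ appears with coefficient
$q^{r(r-1)/2+mr(r-1)}=q^{pr(r-1)/2}$.
\end{proof}

\section{The vacuum character and classical freeness}
\label{sec:vacuum}

The character formula of Kac and Wakimoto \cite[Example~1]{KW}, with the
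theta functions written as products and the vacuum placed in weight zero,
reads
\begin{equation}\label{eq:KW}
 H_V=\prod_{n\geq1}
 \frac{(1-zq^{pn})(1-q^{pn})(1-z^{-1}q^{pn})}
      {(1-zq^{n})(1-q^{n})(1-z^{-1}q^{n})}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:KW} and Jacobi's triple product identity,
\[
 \Delta\,H_V=\prod_{n\geq1}(1-zq^{p(n-1)})(1-q^{pn})(1-z^{-1}q^{pn})
 =\sum_{r\in\Z}(-z)^rq^{pr(r-1)/2}.
\]
The ring $\Z[z^{\pm1}][[q]]$ is a domain, so
Proposition~\ref{prop:sum} gives $\mathcal S_m=H_V$. Li's filtration is
finite in each weight, so $H_{\gr^FV}=H_V$. Now \eqref{eq:surjections}
and Proposition~\ref{prop:bound} yield
\[
 H_V=H_{\gr^FV}\leq H_{J_\infty R_V}\leq H_B\leq\mathcal S_m=H_V.
\]
In each weight, the two surjections in \eqref{eq:surjections} are thus
maps between spaces of the same finite dimension. Hence both are
bijective, and the second one is $\pi_V$.
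\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
By \eqref{eq:exact}, the algebra $A(n,j)$ is spanned by lifts of a
spanning set of $A(n,j+1)$, together with $Y_j$ times lifts of a spanning
set of $A(n+1,j+d)$. Iterate this as in the proof of
Proposition~\ref{prop:recursion}. We find that $A$ is spanned by the
products $Y_{j_1}\cdots Y_{j_r}v$, where $r\geq0$, $j_1\geq dN$,
$j_{i+1}\geq j_i+d$, and $v$ runs through lifts of a homogeneous spanning
set of $A(N+r,\infty)$. The $m$ steps in the proof of
Proposition~\ref{prop:bound}, followed by Lemma~\ref{lem:cone}, then show
that the listed products span $B\cong\gr^FV$. Their generating series is
$\mathcal S_m=H_B$, so they form a basis.
\end{proof}

\end{document}
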